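\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\CO}{\mathcal C}
\newcommand{\WW}{\mathbf W}
\newcommand{\VV}{\mathbf V}
\newcommand{\UU}{\mathbf U}
\newcommand{\PP}{\mathbf P}
\newcommand{\NN}{\mathbf N}
\newcommand{\AB}{\mathbf A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{char}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Corr}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Poisson PI-algebras grow as their Lie varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B63, 17B01, 17B30, 16R10}
\keywords{Poisson algebras; identical relations; codimension growth; complexity functions}

\begin{abstract}
We bound the codimensions of an arbitrary variety of Poisson algebras by those of the Lie variety defined by its Lie identities. The constants are absolute and the field is arbitrary. It follows that one of the two varieties has at most exponential growth if and only if the other does, and that they have the same overexponential parameters on Petrogradsky's scale. We also improve the general bound for Lie algebras. For a Poisson algebra with a Lie identity of degree $m\ge5$ not divisible by the characteristic, this replaces Petrogradsky's estimate $n!(1+o(1))^n/(\ln^{(m-2)}n)^n$ by $n!(2+o(1))^n/(\ln^{(m-4)}n)^n$. Finally, any nontrivial multilinear Poisson identity forces the codimensions to be $O((n-1)!(\ln n)^N)$ for some $N$.
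\end{abstract}
\maketitle

A Poisson algebra is in particular a Lie algebra, so it has two codimension sequences. The Poisson sequence is the larger one, and the known general estimate for it lies a whole level above the estimate for the Lie sequence. We show that there is no such gap between the sequences themselves.

The ground field $K$ is arbitrary, and Poisson algebras have a unit. Brackets are left-normed. We write $\ln^{(q)}$ and $\exp^{(q)}$ for $q$-fold iterates, and $f\preceq g$ for a coefficientwise inequality of power series.

\section{Introduction: Codimension growth of Lie and Poisson PI-algebras}

\subsection{Lie algebras}
For a variety $\VV$, let $c_n(\VV)$ be the dimension of the space of multilinear elements in $x_1,\dots,x_n$ of its relatively free algebra. The \emph{complexity function} is $\CO(\VV,z)=\sum_n c_n(\VV)z^n/n!$, where $n\ge1$ for Lie algebras and $n\ge0$ for Poisson algebras.

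Codimensions of associative PI-algebras are exponentially bounded \cite{Regev}. This fails for Lie algebras, but the complexity function of a proper Lie variety is entire \cite{Grishkov,Razmyslov}. Petrogradsky measured the overexponential growth by the scale
\begin{equation}\label{scale}
\Psi^2_\alpha(n)=(n!)^{1-1/\alpha}\quad(\alpha>1),\qquad
\Psi^q_\alpha(n)=\frac{n!}{(\ln^{(q-2)}n)^{n/\alpha}}\quad(q\ge3,\ \alpha>0).
\end{equation}
Below, $\NN_s$ denotes the variety of nilpotent Lie algebras of class at most $s$, and $\AB=\NN_1$.

\begin{Th}[\cite{Pe97}, see also \cite{Pe22}]\label{TLieOld}
\begin{enumerate}
\item If a Lie variety $\VV$ has a nontrivial identity of degree $m\ge4$, then
$c_n(\VV)\le n!\,(1+o(1))^n/(\ln^{(m-3)}n)^n$.
\item For $\VV=\NN_{s_q}\cdots\NN_{s_1}$ one has
\[
c_n(\VV)=\begin{cases}
(n!)^{1-1/s_1}(s_2+o(1))^{n/s_1},&q=2,\\
\Psi^q_{s_1}(n)\,(s_2/s_1+o(1))^{n/s_1},&q\ge3.
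\end{cases}
\]
\end{enumerate}
\end{Th}

\subsection{Poisson algebras}
The free Poisson algebra $F$ on $X=\{x_1,x_2,\dots\}$ is the symmetric algebra of the free Lie algebra $L(X)$. Its multilinear component $P_n$ is spanned by products of left-normed commutators, a single letter being a commutator of length one. A \emph{Lie identity} is an identity that belongs to $L(X)$.

The \emph{Lie variety of} a Poisson variety $\WW$ is the variety of Lie algebras defined by all Lie identities of $\WW$. Conversely, the identities of a nonzero Lie variety $\VV$ define a Poisson variety $\PP\VV$. Its Lie variety is $\VV$, because for $L\in\VV$ the algebra $K\oplus L$ with $L\cdot L=0$ belongs to $\PP\VV$.

\begin{Th}[Petrogradsky {\cite[Theorem 2.1]{Pe23}}]\label{TOld}
If a Poisson variety $\WW$ has a nontrivial Lie identity of degree $m\ge3$, then
$c_n(\WW)\le n!\,(1+o(1))^n/(\ln^{(m-2)}n)^n$.
\end{Th}

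The proof in \cite{Pe23} uses the inequality $\CO(\WW,z)\preceq\exp\CO(\VV,z)$, where $\VV$ is the Lie variety of $\WW$. This exponential is responsible for the additional logarithm. In the same paper it is removed for $\PP\NN_{s_q}\cdots\NN_{s_1}$ with $q\ge3$, by means of a theorem of Siciliano and Usefi on solvable Poisson algebras \cite{SU}. Ratseev compared Poisson and Lie varieties under the identity $\{x,y\}\{z,t\}\equiv0$ \cite{Rats}. Mishchenko, Petrogradsky and Regev proved in characteristic zero that the \emph{customary} codimensions, which count only products of commutators of length two, grow exponentially \cite{MPR}. We know of no later improvement of Theorem~\ref{TLieOld}(1) or Theorem~\ref{TOld}.

\section{Main results: Comparison of Poisson and Lie growth}

Our first result needs no assumption on the identities. In formulas involving $c_0(\VV)$ we put $c_0(\VV)=1$.

\begin{Th}\label{Tmain}
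Let $\WW$ be a variety of Poisson algebras over an arbitrary field, and let $\VV$ be its Lie variety.
\begin{enumerate}
\item For every real $A>0$ and every $n\ge1$,
\[
c_n(\VV)\le c_n(\WW)\le\bigl(A+4\sqrt A+2\bigr)^n\max_{0\le j\le n}\frac{c_j(\VV)}{A^j}.
\]
\item For every $\eps>0$,
\[
\CO(\WW,z)\preceq e^{(2+8/\eps)z}\bigl(1+\CO(\VV,(1+\eps)z)\bigr).
\]
\end{enumerate}
\end{Th}

\begin{Corr}\label{Ctransfer}
\begin{enumerate}
\item The codimensions of $\WW$ are exponentially bounded if and only if those of $\VV$ are. If $c_n(\VV)\le(A+o(1))^n$, then $c_n(\WW)\le(A+4\sqrt A+2+o(1))^n$.
\item Let $\Phi$ be a positive function with $\Phi(n+1)/\Phi(n)\to\infty$. Then the bound $c_n\le\Phi(n)(1+o(1))^n$ holds for $\WW$ if and only if it holds for $\VV$. If $c_n(\VV)=\Phi(n)(1+o(1))^n$, then also $c_n(\WW)=\Phi(n)(1+o(1))^n$.
\end{enumerate}
\end{Corr}

Claim (2) applies to all functions $\beta^n\Psi^q_\alpha(n)$ with $\beta>0$. So the two varieties have the same parameters $q,\alpha,\beta$ on the whole scale~\eqref{scale}. Together with Theorem~\ref{TLieOld}(2), this recovers \cite[Theorem 2.2]{Pe23} and covers the case $q=2$, which is not treated there.

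\begin{Corr}
If $s_1\ge2$, then $c_n(\PP\NN_{s_2}\NN_{s_1})=(n!)^{1-1/s_1}(s_2+o(1))^{n/s_1}$. The codimensions of $\PP\NN_{s_2}\AB$ are exponentially bounded.
\end{Corr}

Our second result lowers the bound of Theorem~\ref{TOld} by one level over every field, and by two levels unless the characteristic divides $m$. Claim (2) also improves the bound of Theorem~\ref{TLieOld}(1) for Lie algebras.

\begin{Th}\label{Tdegree}
Let $\WW$ be a variety of Poisson algebras, or of Lie algebras, with a nontrivial Lie identity of degree $m$.
\begin{enumerate}
\item If $m\ge4$, then $c_n(\WW)\le n!\,(1+o(1))^n/(\ln^{(m-3)}n)^n$.
\item If $m\ge5$ and $m\ne0$ in $K$, then
\[
c_n(\WW)\le\frac{n!}{(\ln^{(m-4)}n)^n}\,(2+o(1))^n,\qquad n\to\infty.
\]
\item If $m\le3$, or if $m=4$ and $\ch K\ne2$, then $c_n(\WW)$ is exponentially bounded.
\end{enumerate}
\end{Th}

Without Lie identities we have $c_n(\WW)\ge(n-1)!$. Our third result shows that a proper variety exceeds this by at most a power of the logarithm.

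\begin{Th}\label{Tmixed}
Let a Poisson variety $\WW$ satisfy a nontrivial multilinear identity. Then there are a nonzero multilinear Lie polynomial $h$ and an integer $N$ such that any product of $N$ values of $h$ vanishes in $\WW$. Moreover,
\[
c_n(\WW)=O\bigl((n-1)!\,(\ln n)^{N-1}\bigr).
\]
\end{Th}

No single power of $\ln n$ serves for all varieties. Indeed, the formula of \cite[Theorem 7.1]{Pe23} shows that the identity $\{x_1,x_2\}\cdots\{x_{2s-1},x_{2s}\}\equiv0$ defines a variety with codimensions of order $(n-1)!(\ln n)^{s-2}$.

\begin{Remark}
We do not determine the best number of logarithms for a given large $m$. By Corollary~\ref{Ctransfer}, this number is the same for Poisson and for Lie algebras. The variety $\AB^q$ has an identity of degree $2^q$, so the number cannot be smaller than $\lfloor\log_2m\rfloor-2$. It remains open whether this value is correct.
\end{Remark}

\section{A spanning set of the free Poisson algebra}

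We show that a product of commutators can be rewritten, up to standard factors, through single commutators whose entries are letters or products of two letters. Merging commutators by the Leibniz rule is a known device; compare \cite[Lemma 8.7]{MP} and \cite{SU}. What we need in addition is that only exponentially many systems of pairs occur.

For $u\in F$ and a word $v=y_1\cdots y_s$, put $u\circ v=\{u,y_1,\dots,y_s\}$. Let $S\subset X$ be finite and ordered by indices. Two letters of $S$ are \emph{close in $S$} if at most one letter of $S$ lies between them. Denote by $M(u,S)$ the span of all elements $(u\circ v)\,g$, where $v$ is a \emph{nonempty} word, $g$ is a product of commutators (possibly empty), and $v$ and $g$ together contain each letter of $S$ exactly once and no other letters.

For $B=\{b_1<\dots<b_p\}$ with $p\ge2$, put $\tau(B)=\{b_1,b_2\}\{b_3,b_4\}\cdots$, the last factor being $\{b_{p-2},b_{p-1},b_p\}$ if $p$ is odd. Put $\tau(\emptyset)=1$, and $\tau(B)=0$ if $p=1$.

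\begin{Lemma}\label{Lmerge}
Let $s$ be the least letter of $S$. Then $M(u,S)\subseteq D+K\,\{u,s\}\,\tau(S\setminus s)$, where
\[
D=\sum_{x\in S}M(\{u,x\},S\setminus x)+\sum_{x\in S}x\,M(u,S\setminus x)
+\sum_{x,y\text{ close in }S}M(\{u,xy\},S\setminus\{x,y\}).
\]
\end{Lemma}

\begin{proof}
We work modulo $D$. An element $(u\circ v)g$ lies in $D$ if $v$ has at least two letters, or if $g$ has a factor of length one. So it remains to consider elements $\{u,x\}g$ in which all factors of $g$ have length at least two.

\emph{Step 1. If $y$ is close to $x$, then exchanging $x$ and $y$ changes the sign of $\{u,x\}g$.}
The factor of $g$ containing $y$ is a linear combination of elements $y\circ v$ with $v$ nonempty, and the same expansion holds with $x$ in place of $y$. So we may assume that $g=(y\circ v)g'$. The Leibniz rule gives
\[
\{u,xy\}\circ v=\sum\Bigl((\{u,x\}\circ v')(y\circ v'')+(\{u,y\}\circ v')(x\circ v'')\Bigr),
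\]
where the sum runs over all splittings of $v$ into complementary subwords $v',v''$. Multiply this by $g'$. The left side then lies in $D$, and so does every term with $v'$ nonempty. Hence
\[
\{u,x\}(y\circ v)g'+\{u,y\}(x\circ v)g'\in D.
\]

\emph{Step 2. The element $\{u,x\}g$ is skew-symmetric in all letters of $S$.}
Fix the lengths of the factors of $g$. Regard $\{u,x\}g$ as a row of places filled with the letters, which we number $1,\dots,|S|$; the first place is that of $x$. A \emph{move} exchanges the letter in the first place with a letter close to it. We claim that moves connect any two fillings. (This is an easy case of a graph puzzle in the sense of \cite{Wilson}.)

Exchanges of $l$ with $l\pm1$ bring any chosen letter to the first place, and they preserve the relative order of the letters in the other places. Now let $l\le|S|-2$ stand in the first place. The successive moves
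\[
(l,l+1),\quad(l+1,l+2),\quad(l+2,l)
\]
return $l$ to that place and transpose $l+1$ and $l+2$. These are the $l$-th and the $(l+1)$-st smallest letters in the other places. Such transpositions generate all rearrangements of the relative order, which proves the claim. Each move is a transposition and changes the sign, so Step 2 follows.

\emph{Step 3.} Let $f=\{u,x\}g$. If $g$ has a factor of length at least three, then Step 2 and the Jacobi identity give $3f\in D$. If $g$ has a factor of length at least four, then the identity
\begin{equation}\label{klein}
\{a,b,c,d\}+\{b,a,d,c\}+\{c,d,a,b\}+\{d,c,b,a\}=0
\end{equation}
also gives $4f\in D$, since all four permutations are even. If $g$ has two factors of length three, then exchanging them is an odd permutation, so also $2f\in D$. In both cases $f\in D$. Otherwise all factors have length two, except possibly one of length three, and $f\equiv\pm\{u,s\}\tau(S\setminus s)$.
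\end{proof}

Call a partition of a set of $2k$ letters into pairs \emph{admissible} if the pairs can be deleted one by one so that each pair is close in the set of letters present just before its deletion.

\begin{Lemma}\label{Lpairs}
A set of $2k$ letters has at most $16^k$ admissible partitions.
\end{Lemma}

\begin{proof}
Closeness is inherited by subsets, so deleting any pair preserves admissibility. We may therefore always delete the close pair with the least left end. Let $p_i$ be the position of this end among the letters present at step $i$.

We have $p_{i+1}\ge p_i-2$. Otherwise the next pair would lie entirely to the left of position $p_i$, and it would already be close at step $i$. Thus the numbers $p_i+2i$ form a nondecreasing sequence of length $k$ with values between $3$ and $2k+1$. There are at most $8^k$ such sequences. At each step there are at most two choices for the right end, and these data determine the partition.
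\end{proof}

\begin{Th}\label{Tspan}
The space $P_n$ is spanned by $x_1\cdots x_n$ and the multilinear elements
\begin{equation}\label{span}
\{u_1,\dots,u_j\}\cdot\tau(B)\cdot\prod_{y\in Y}y,
\end{equation}
where each $u_i$ is a letter or a product of two letters, and the pairs of letters in these products form an admissible partition.
\end{Th}

\begin{proof}
Every monomial of $P_n$ other than $x_1\cdots x_n$ lies in $M(x,S)$, where $x$ is a letter and $S$ is the set of the other letters. Apply Lemma~\ref{Lmerge} repeatedly. The set $S$ decreases each time, so we end with elements~\eqref{span}. A pair is formed only when it is close in the current set $S$, and this set contains all pairs formed later. Hence the partition is admissible.
\end{proof}

\section{Comparison of codimensions and complexity functions}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
The inequality $c_n(\VV)\le c_n(\WW)$ holds by the definition of $\VV$.

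In~\eqref{span}, fix the sets $B$ and $Y$, the $k$ pairs, and the $a$ letters that occur as separate entries $u_i$. The commutators $\{u_1,\dots,u_j\}$ are then obtained from multilinear Lie monomials of degree $j=a+k$ by one fixed substitution. The identities of $\VV$ hold in $\WW$ under all substitutions. So these commutators span a space of dimension at most $c_{a+k}(\VV)$ in the relatively free algebra of $\WW$. Put $b=|B|+|Y|$. Theorem~\ref{Tspan} and Lemma~\ref{Lpairs} give
\begin{equation}\label{count}
c_n(\WW)\le\sum_{a+2k+b=n}\frac{n!}{a!\,(2k)!\,b!}\,16^k\,2^b\,c_{a+k}(\VV).
\end{equation}
The monomial $x_1\cdots x_n$ is covered by the term $a=k=0$.

Let $\gamma$ be the maximum in claim (1). Then $16^kc_{a+k}(\VV)\le\gamma A^a(4\sqrt A)^{2k}$, and (1) follows from the multinomial theorem.

For (2), use $(2k)!\ge2^k(k!)^2$ to rewrite~\eqref{count} as
\[
\CO(\WW,z)\preceq e^{2z}\sum_{j\ge0}\frac{c_j(\VV)}{j!}z^j\sum_{k=0}^j\binom jk\frac{(8z)^k}{k!}.
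\]
Since $(8z)^k/k!\preceq\eps^ke^{8z/\eps}$, the inner sum is $\preceq(1+\eps)^je^{8z/\eps}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Ctransfer}]
Claim (1) is immediate from Theorem~\ref{Tmain}(1). For (2), suppose that $c_n(\VV)\le\Phi(n)(1+o(1))^n$, and fix $\delta,A>0$. There is a constant $C$ with $c_j(\VV)\le C(1+\delta)^j\Phi(j)$ for all $j$. The sequence $\Phi(j)/A^j$ eventually increases and tends to infinity. So for large $n$ its maximum over $j\le n$ is attained at $j=n$, and
\[
c_n(\WW)\le C(1+\delta)^n\Bigl(1+\frac4{\sqrt A}+\frac2A\Bigr)^n\Phi(n).
\]
Let $\delta\to0$ and $A\to\infty$. The remaining assertions follow from $c_n(\VV)\le c_n(\WW)$.
\end{proof}

\section{Upper bounds in the presence of a Lie identity of degree $m$}

Let $\VV$ be a Lie variety with a nontrivial identity of degree $m$. After linearizing and, if necessary, bracketing with new variables, we may assume that this identity is multilinear of degree exactly $m$. We follow the method of regular words from \cite{Razmyslov,Pe97,Pe23}. Those works use the single leading word $x_m\cdots x_1$. We gain a level by using further leading words.

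\subsection{Reducible words}
Order the letters by $x_1<x_2<\cdots$, and order multilinear words lexicographically. A word is \emph{regular} if it begins with its greatest letter. The leading (greatest) word of a nonzero multilinear Lie polynomial is regular. Every regular word $w$ is the leading word of its left-normed bracketing $[w]$.

Call $w$ \emph{reducible} if it is the leading word of a multilinear identity of $\VV$. Then $c_n(\VV)$ is the number of irreducible regular words in $x_1,\dots,x_n$.

\begin{Lemma}\label{Lsubst}
Let $x_{\pi(1)}\cdots x_{\pi(m)}$ be reducible, and let $w_1<\dots<w_m$ be regular words. Then every regular multilinear word of the form $a\,w_{\pi(1)}\cdots w_{\pi(m)}\,b$ is reducible.
\end{Lemma}

\begin{proof}
Let $f$ be an identity with the given leading word. Then $U=f([w_1],\dots,[w_m])$ has the leading word $w_{\pi(1)}\cdots w_{\pi(m)}$. Form the left-normed commutator of the letters of $a$, the element $U$, and the letters of $b$. Its terms that begin with the greatest letter are exactly the terms of $aUb$ that do so.
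\end{proof}

Put $p_j=x_mx_{m-1}\cdots x_{j+1}$. For $3\le j\le m-1$ put
\[
A_j=p_j\,x_{j-1}x_j\,x_{j-2}\cdots x_1,
\]
and let $B_j$ be the word $A_j$ with its last two letters exchanged.

\begin{Lemma}\label{Lwords}
The word $x_m\cdots x_1$ is reducible. If $m\ge4$ and $m\ne0$ in $K$, then for some $3\le j\le m-1$ one of the following holds:
\begin{itemize}
\item[(A)] $A_j$ is reducible;
\item[(B)] $B_j$ and $p_2x_1x_2$ are reducible.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $I\ne0$ be the $S_m$-module of multilinear identities of degree $m$. For a word $v$, let $\lambda_v\in I^*$ be the coefficient of $v$. Then $v$ is reducible exactly when $\lambda_v$ is not in the span of the $\lambda_{v'}$ with $v'>v$. The group $S_m$ permutes the $\lambda_v$ transitively, so they are all nonzero. This proves the first assertion.

Now let $m\ge4$ and $m\ne0$ in $K$. We claim that $\dim I\ge3$. The group $S_4$ has no faithful representation of dimension at most two. Indeed, for $\ch K\ne2$ the three nontrivial characters of the Klein group are conjugate, and for $\ch K=2$ a Sylow $2$-subgroup is nonabelian. So if $\dim I\le2$, the Klein group acts trivially on $I$. Take $0\ne f\in I$.
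\begin{itemize}
\item If $m=4$, then~\eqref{klein} gives $4f=0$.
\item If $m\ge5$, then the whole alternating group fixes $f$. So $f$ is a combination of the sum of all even words and the sum of all odd words. By the Jacobi identity, the left-normed bracketing of $f$ is zero. By the Dynkin--Specht--Wever formula, it equals $mf$.
\end{itemize}
Both conclusions contradict $m\ne0$ in $K$, and the claim is proved.

Let $\Lambda(p)$ be the span of the $\lambda_v$ over all words $v$ with prefix $p$. We have $\dim\Lambda(p_2)\le2$ and $\Lambda(p_{m-1})=I^*$. Take the least $j\ge3$ with $\Lambda(p_j)\ne\Lambda(p_2)$, so that $\Lambda(p_jx_j)=\Lambda(p_2)$. The spaces $\Lambda(p_jx_i)$, $i\le j$, add up to $\Lambda(p_j)$, and $S_j$ permutes them as it permutes the indices $i$. They are not all equal, so by double transitivity $\Lambda(p_jx_{j-1})\not\subseteq\Lambda(p_2)$.

The transposition of $x_{j-1}$ and $x_j$ maps $\Lambda(p_2)$ onto $\Lambda(p_jx_{j-1})$. It maps the words $p_2x_2x_1$ and $p_2x_1x_2$ to $A_j$ and $B_j$. Hence $\lambda_{A_j}$ and $\lambda_{B_j}$ span $\Lambda(p_jx_{j-1})$. Moreover, $A_j$ and $B_j$ are the two greatest words with prefix $p_jx_{j-1}$, and all words greater than $A_j$ have prefix $p_jx_j$.

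If $\lambda_{A_j}\notin\Lambda(p_2)$, we get (A). Otherwise $\lambda_{B_j}\notin\Lambda(p_2)$, so $B_j$ is reducible. In this case $\lambda_{A_j}$ and $\lambda_{B_j}$ are independent, whence $\dim\Lambda(p_2)=2$ and $p_2x_1x_2$ is reducible.
\end{proof}

\subsection{Trees and their generating functions}
A regular word factors uniquely as $xw_1\cdots w_s$ with regular $w_1<\dots<w_s$. Iterating this factorization, we identify the word with a rooted tree whose labels decrease away from the root. The root has depth $0$. The \emph{branch} at a vertex consists of this vertex and all its descendants; it is a factor of the word.

Call a sequence of vertices $y_1,\dots,y_m$ a \emph{trace} if each $y_{i+1}$ is either a child of $y_i$ or the letter that immediately follows the branch at $y_i$. The factor that starts at $y_i$ and ends just before $y_{i+1}$ is then regular. By Lemma~\ref{Lsubst}, an irreducible tree has no trace ordered like a reducible word. In particular, since $x_m\cdots x_1$ is reducible, all its vertices have depth at most $m-2$.

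Put $T(g)=z\exp g$. Suppose that, in all irreducible trees, the branches at depth $d$ belong to a family whose exponential generating function is $\preceq g$. A tree is a root together with a set of branches, so $\CO(\VV,z)\preceq T^d(g)$. Similarly, the trees of height at most $d$ are bounded by $T^d(z)$.

\begin{Th}\label{TLie}
Let $m\ge4$ and $m\ne0$ in $K$. Then $\CO(\VV,z)$ is bounded coefficientwise by one of the series
\begin{gather*}
T^{m-j}\bigl(2T^{j-3}(z)\bigr)\quad(3\le j<m),\qquad T^{m-4}\bigl(ze^z(1+z+z^2)\bigr),\\
T^{m-j}\bigl(2T^{j-4}(z+z^2+z^3)\bigr)\quad(4\le j<m).
\end{gather*}
\end{Th}

\begin{proof}
Take $j$ from Lemma~\ref{Lwords}. In an irreducible tree, consider a vertex $p$ of depth $m-j-1$ with children $b_1<\dots<b_s$. The traces below begin with the path from the root to $p$, which corresponds to the prefix $p_j$.

\emph{Case} (A). Call a child $e$ of $b_i$ \emph{tall} if its branch reaches depth $m-2$. If $e$ is tall and $i>1$, then $e>b_{i-1}$. Otherwise the vertices $b_{i-1},b_i$ and a path from $e$ to depth $m-2$ would complete a trace ordered like $A_j$. Thus the parent of a tall vertex $e$ is the least $b_i$ exceeding $e$.

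So the branch at $p$ is determined by the letter $p$ and two sets of trees: the branches at the tall vertices, and the branches at the $b_i$ with the tall branches removed. All these trees have height at most $j-3$. Hence the branches at depth $m-j-1$ are bounded by $z\exp(2T^{j-3}(z))$, which gives the first series.

\emph{Case} (B). Since $p_2x_1x_2$ is reducible, a vertex of depth $m-3$ has at most one child. So the branches at this depth are bounded by $z+z^2$.

Let $j=3$. If $b_{i-1}$ had a child $e$, then $b_{i-1},e,b_i$ would complete a trace ordered like $B_3$. So all children of $p$ except the last are leaves, and we get the second series.

Let $j\ge4$. We now call a child $e$ of $b_i$ \emph{tall} in the following cases:
\begin{itemize}
\item $j=4$, and $e$ is not the least child of $b_i$;
\item $j\ge5$, and the branch at $e$ contains a vertex of depth $m-4$ with at least two children.
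\end{itemize}
Again a tall $e$ exceeds $b_{i-1}$ when $i>1$. Otherwise we could complete a trace ordered like $B_j$. For $j=4$ we would use $b_{i-1},b_i$, the preceding sibling of $e$, and $e$. For $j\ge5$ we would use $b_{i-1},b_i$, the path from $e$ to the vertex just mentioned, and two consecutive children of that vertex.

So the branch at $p$ is determined by the same data as in Case (A). The tall branches are bounded by $T^{j-4}(z+z^2)$. After their removal, each branch at depth $m-4$ is a path with at most three vertices. Hence what remains of the branches at the $b_i$ is bounded by $T^{j-4}(z+z^2+z^3)$. This gives the third series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tdegree}]
By Corollary~\ref{Ctransfer}, it suffices to consider a Lie variety $\VV$. Claim (1) is then Theorem~\ref{TLieOld}(1).

If $m\le3$, irreducible trees have height at most one, so $c_n(\VV)\le1$. If $m=4$ and $\ch K\ne2$, Theorem~\ref{TLie} bounds $\CO(\VV,z)$ by $ze^{2z}$ or by $ze^z(1+z+z^2)$. This proves (3).

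Under the assumptions of (2), each series in Theorem~\ref{TLie} is at most $\exp^{(m-3)}((2+o(1))r)$ at $z=r\to+\infty$. Fix $\eps>0$ and take $r=(\ln^{(m-4)}n)/(2+\eps)$. Then $\ln\CO(\VV,r)=o(n)$, and
\[
\frac{c_n(\VV)}{n!}\le\frac{\CO(\VV,r)}{r^n}\le\frac{(2+\eps)^ne^{o(n)}}{(\ln^{(m-4)}n)^n}.\qedhere
\]
\end{proof}

\section{Codimension growth in the absence of Lie identities}

In this section $\WW$ is a nonzero Poisson variety with a nontrivial multilinear identity. The first lemma is due to Farkas \cite{Farkas}. We include a proof valid in every characteristic.

\begin{Lemma}\label{LFarkas}
The variety $\WW$ satisfies a nontrivial multilinear identity in which all commutators have length two.
\end{Lemma}

\begin{proof}
Write the given identity in the basis of products of commutators that begin with their greatest letters. Choose a monomial $M$ of it with the largest number $e$ of brackets; clearly $e\ge1$. Replace by $1$ each letter that is a factor of $M$. Replace each letter that is neither first nor last in its commutator in $M$ by a product of two new letters. We obtain an identity in $2e$ letters.

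The maps $f\mapsto f-y\,f|_{y=1}$ preserve identities and remove all monomials with a factor of length one. The remaining monomials have at most $e$ brackets, so they are products of $e$ commutators of length two. In the expansion of a commutator $\{z_1,\dots,z_s\}$, the $(i-1)$-st bracket joins a letter coming from $z_i$ to a letter coming from an earlier entry. Hence a product that joins the consecutive entries of the commutators of $M$ arises only from $M$, and only once. So the identity obtained is nontrivial.
\end{proof}

Consider identities of the form
\begin{equation}\tag{$E_j$}
\sum_{\sigma\in S_r}\mu_\sigma\prod_{i=1}^r\{b_{\sigma(i)},c_{i1},\dots,c_{ij}\}\equiv0,\qquad\text{not all }\mu_\sigma\text{ zero}.
\end{equation}
Latyshev's argument \cite{Latyshev} applies to them. After renaming the variables, we may assume that the order-reversing permutation has a nonzero coefficient. In a product $\prod_{i=1}^k\{b_{\sigma(i)},c_{i1},\dots,c_{ij}\}$ of any length $k$, a decreasing subsequence of length $r$ in $\sigma$ then allows us to pass to lexicographically smaller permutations. So all these products are combinations of those in which $\sigma$ has no such subsequence. There are at most $r^{2k}$ such \emph{good} permutations. We call this \emph{sorting} the first entries. It works for any numbering of the factors. By anticommutativity, we can sort the second entries as well.

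\begin{Lemma}\label{LE}
For every $j\ge1$, the variety $\WW$ satisfies an identity $(E_j)$.
\end{Lemma}

\begin{proof}
Let $j=1$, and let the identity of Lemma~\ref{LFarkas} have degree $2r$. Products of $k$ commutators of length two correspond to partitions of $2k$ letters into pairs. Order these partitions lexicographically by the partners of the successive letters. Among the pairings of $2r$ given letters, the nested one is the greatest. So partitions containing $r$ pairwise nested pairs can be eliminated. Any other partition is given by its set of left ends and a good permutation, so at most $4^kr^{2k}$ partitions remain. For large $k$ this number is less than $k!$. Hence the products $\prod_i\{b_{\sigma(i)},c_i\}$, $\sigma\in S_k$, are linearly dependent.

Assume $(E_j)$, and put $\phi_i(u)=\{u,c_{i2},\dots,c_{ij}\}$. Let $k=Q^2$ with $Q$ a large integer. It suffices to find a linear dependence among the $k!$ elements
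\[
f_\pi=\prod_{i=1}^k\phi_i(\{\{x_{\pi(i)},y_i\},z_i\}),\qquad\pi\in S_k.
\]
Divide the letters $x_i$ into $Q$ classes of size $Q$, and do the same with the $y_i$. The \emph{type} of a factor is the pair of classes of its letters $x$ and $y$, so there are $k$ types.

In each $f_\pi$, number the factors in nondecreasing order of types and sort the letters $z_i$. In a resulting product, consider the map that sends each $z_i$ to the type of its factor. It is determined by a nondecreasing sequence of $k$ types and a good permutation. So at most $4^kr^{2k}$ such maps occur, over all $\pi$.

Now apply $\{\{x,y\},z\}=\{\{x,z\},y\}-\{\{y,z\},x\}$ in every factor. We get products $\prod_i\phi_i(\{u_i,v_i\})$, where $v_i$ is a letter and $u_i$ is the bracket of a letter $z$ with one of $2Q$ letters prescribed by its type. So there are at most $4^kr^{2k}(2Q)^k$ possible sets $\{u_1,\dots,u_k\}$. For each of them, sorting the $u_i$ and then the $v_i$ leaves at most $r^{4k}$ products. Thus the $f_\pi$ span a space of dimension at most $(8r^6Q)^k$. This is less than $k!$ for large $Q$.
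\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmixed}]
Take an identity $(E_1)$ of $\WW$, normalized so that the identity permutation has coefficient $1$. For $1\le i\le r$ put
\[
g_i=\sum_{\sigma\in S_i}\mu_\sigma\prod_{l=1}^i\{b_{\sigma(l)},c_l\},
\]
where $S_i\subseteq S_r$ fixes the indices greater than $i$, and put $g_0=1$. Let $\fa_i\subseteq F$ be the verbal ideal generated by $g_i$. Thus $\fa_0=F$, and $\fa_r$ consists of identities of $\WW$.

Fix $i\ge1$, work modulo $\fa_i$, and let $\omega=g_{i-1}$. Substituting $b_i=u$ and $c_i=v$ in $g_i$, we express $\omega\,\{u,v\}$ as a linear combination of at most $r!$ terms $\kappa\,\{u,c\}\{v,b\}$. Here $b$ and $c$ are letters of $\omega$, and $\kappa$ is a monomial in its other letters.

Let $\omega_1,\dots,\omega_k$ be copies of $\omega$ in disjoint sets of letters. Apply the rule just obtained to the outer bracket of $\{u_0,u_1,\dots,u_k\}$, using $\omega_k$. Distribute the resulting derivation $\{\,\cdot\,,c\}$ over $u_0,\dots,u_{k-1}$, and repeat. In this way $\omega_1\cdots\omega_k\{u_0,\dots,u_k\}$ becomes a combination of products
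\begin{equation}\label{cramer}
\kappa_1\cdots\kappa_k\,(u_0\circ v_0)\prod_{l=1}^k\{u_l\circ v_l,\beta_l\}.
\end{equation}
Here $\beta_l$ is a letter of $\omega_l$, and $v_0,\dots,v_k$ are words of total length $k$ in the letters of the $\omega$'s. The data $(\kappa_l,v_l,\beta_l)$ run over at most $(r!)^kk!$ patterns, which do not depend on the $u_l$.

Let $H_k\subset L(X)$ be the span of the commutators
\[
\{z,\{x_{\sigma(1)},y_{\rho(1)}\},\dots,\{x_{\sigma(k)},y_{\rho(k)}\}\},\qquad\sigma,\rho\in S_k.
\]
They are linearly independent, so $\dim H_k=(k!)^2$. For these commutators, fix a pattern in~\eqref{cramer}. Divide the factors with $l\ge1$ into four groups, according as $v_l$ has length $0$, $1$, $2$, or at least $3$. The letters $x$ and $y$ can be distributed among the groups in at most $16^k$ ways.

By Lemma~\ref{LE}, identities $(E_2)$, $(E_3)$, $(E_4)$ hold modulo $\fa_i$. So in the first three groups we can sort the letters $x$ and then the letters $y$. The last group has at most $k/3$ factors and admits at most $(k!)^{2/3}$ arrangements. Altogether, the space $\omega_1\cdots\omega_kH_k$ has dimension at most $C^k(k!)^{5/3}$ modulo $\fa_i$, where $C$ does not depend on $k$.

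For large $k$ there is therefore a nonzero $h\in H_k$ such that $\omega_1\cdots\omega_kh\in\fa_i$ for all $i=1,\dots,r$ at once. The verbal ideal of a multilinear polynomial is spanned by multiples of its values. So the verbal ideal $\mathfrak h$ generated by $h$ satisfies $\fa_{i-1}^k\mathfrak h\subseteq\fa_i$. By induction, $\mathfrak h^{(k+1)^i}\subseteq\fa_i$. This proves the first assertion, with $N=(k+1)^r$.

Let $H$ be the verbal ideal of $h$ in $L(X)$, and let $\UU$ be the Lie variety defined by $h$. Extend a multihomogeneous basis of $H$ to such a basis of $L(X)$. The relatively free algebra of $\WW$ is spanned by products of basis elements with fewer than $N$ factors from $H$. Since $\CO(L(X),z)=-\ln(1-z)$, we obtain
\[
\CO(\WW,z)\preceq\exp\bigl(\CO(\UU,z)\bigr)\cdot\bigl(1-\ln(1-z)\bigr)^N.
\]
The first factor is entire \cite{Grishkov,Razmyslov}, and the $n$-th coefficient of the second is $O((\ln n)^{N-1}/n)$. The same estimate then holds for the coefficients of the product.
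\end{proof}

\begin{thebibliography}{99}
\bibitem{Farkas} D.\,R. Farkas, Poisson polynomial identities, \emph{Comm. Algebra} \textbf{26} (1998), 401--416.
\bibitem{Grishkov} A.\,N. Grishkov, On growth of varieties of Lie algebras, \emph{Math. Notes} \textbf{44} (1988), 515--517.
\bibitem{Latyshev} V.\,N. Latyshev, On Regev's theorem on identities in a tensor product of PI-algebras, \emph{Uspekhi Mat. Nauk} \textbf{27} (1972), no.~4, 213--214.
\bibitem{MPR} S.\,P. Mishchenko, V.\,M. Petrogradsky and A. Regev, Poisson PI algebras, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 4669--4694.
\bibitem{MP} I.\,Z. Monteiro Alves and V. Petrogradsky, Lie structure of truncated symmetric Poisson algebras, \emph{J. Algebra} \textbf{488} (2017), 244--281.
\bibitem{Pe97} V.\,M. Petrogradsky, Growth of polynilpotent varieties of Lie algebras and rapidly growing entire functions, \emph{Sb. Math.} \textbf{188} (1997), 913--931.
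\bibitem{Pe22} V. Petrogradsky, Schreier's type formulae and two scales for growth of Lie algebras and groups, arXiv:2202.01939.
\bibitem{Pe23} V. Petrogradsky, Scale for codimension growth of Poisson PI-algebras, \emph{Israel J. Math.} \textbf{254} (2023); arXiv:2107.02424.
\bibitem{Rats} S.\,M. Ratseev, Correlation of Poisson algebras and Lie algebras in the language of identities, \emph{Math. Notes} \textbf{96} (2014), 538--547.
\bibitem{Razmyslov} Yu.\,P. Razmyslov, \emph{Identities of algebras and their representations}, Amer. Math. Soc., Providence, RI, 1994.
\bibitem{Regev} A. Regev, Existence of identities in $A\otimes B$, \emph{Israel J. Math.} \textbf{11} (1972), 131--152.
\bibitem{SU} S. Siciliano and H. Usefi, Solvability of Poisson algebras, arXiv:2006.03551.
\bibitem{Wilson} R.\,M. Wilson, Graph puzzles, homotopy, and the alternating group, \emph{J. Combin. Theory Ser. B} \textbf{16} (1974), 86--96.
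\end{thebibliography}
\end{document}
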